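# The Bosonic Interference Channel: Sum Capacity in Weak Interference Using a Potent Quantum Relay

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $K$ sender–receiver pairs whose optical modes leak into one another in the presence of loss and thermal noise. The senders may use arbitrary quantum states, and the receivers may use arbitrary collective measurements. We determine the sum capacity under an explicit weak interference condition, which holds for every positive noise level once the cross couplings are small enough. The capacity is achieved by coherent states with Gaussian amplitudes, with each receiver treating interference as thermal noise. In this regime, squeezing, entanglement across channel uses and interference decoding are therefore of no help. The converse gives each receiver a second mode through a potent relay, placed at the spare port of a beam splitter. For the symmetric two-user channel, our condition tends to the classical noisy interference condition as the losses grow. For the pure-loss channel with cross transmissivities at most $\epsilon$, we use the entropy photon-number inequality to find the sum capacity to within $O(\epsilon^{3/2}\ln(1/\epsilon))$.

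## I. Introduction

Optical and microwave links that operate side by side suffer from crosstalk. At low photon numbers, the limits of such a network depend on the quantum nature of light, and the appropriate model is the bosonic interference channel of Guha, Savov and Wilde [1].

Reference [1] considered coherent-state encoding and obtained capacity results in very strong and strong interference, together with Han–Kobayashi inner bounds. Reference [2] found the capacity region of classical-quantum interference channels in very strong and strong interference, and [3] proved the Han–Kobayashi inner bound for two users. Weak interference, the usual situation in a multiplexed link, has remained open. To our knowledge, no sum capacity is known for a bosonic channel with weak interference in both directions, even under coherent-state encoding. That restriction also matters, since squeezed states can outperform coherent states on the bosonic multiple-access channel [4].

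The classical picture is more complete. References [5]–[7] showed that treating interference as noise achieves the Gaussian sum capacity when the interference is weak, and [8] gives a $K$-user condition. The converse in [5] uses a genie that is *useful*, in that Gaussian inputs become optimal, and *smart*, in that it does not raise the Gaussian rates. Tian and Yener [9] combined this genie with a *potent relay*, a node of unlimited power that in effect gives each receiver an additional antenna. More recently, [10] proved that treating interference as noise is optimal near regular interference-free classical channels. These results concern classical outputs. They apply to the bosonic channel only after the encoding and the measurement have been fixed.

In this work, we carry the genie argument used in [5], [9] to the quantum channel. Two difficulties arise. First, a genie cannot hand out a copy of a transmitted quantum state. We instead write the interference and part of the noise as one output of a beam splitter, and let the genie forward the other output. We call this genie a potent relay because, like the relay in [9], it gives each receiver an additional observation. The receiver can then cancel the interference by linear optics, while the forwarded mode is independent of the received mode under Gaussian signaling. Second, a nonclassical codeword can partly offset the interference, so the output entropy given the message is not determined by the interference alone. We divide the thermal noise so that two known entropy inequalities are tight at the same time. This gives the exact sum capacity for arbitrary encodings.

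We then turn to vanishing thermal noise. The entropy photon-number inequality, conjectured in [11] and proved in the recent preprint [12], allows us to keep the exact result down to a noise level of order $\epsilon^{3/2}$. Below that level we obtain an asymptotically tight bound but not an exact formula. Only this part of the paper depends on [12].

Section II gives the model and the inequalities we cite. Section III gives the achievable rates. Section IV introduces the potent relay. Section V establishes the sum capacity in weak interference, and Section VI treats low noise and pure loss. Section VII gives numerical examples and Section VIII concludes.

## II. System Model

### A. The Bosonic Interference Channel

In each channel use, sender $j$ controls one mode with annihilation operator $a_j$, and receiver $i$ obtains the mode

$$b_i=\sum_{j=1}^K h_{ij}a_j+\sqrt{\bar\eta_i}\,e_i,\qquad \eta_{ij}=|h_{ij}|^2,\qquad \bar\eta_i=1-\sum_{j=1}^K\eta_{ij}>0. \tag{1}$$

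The mode $e_i$ is thermal and independent of the inputs, and it contributes $N_i\ge0$ photons on average to $b_i$. The channel is *pure-loss* if every $N_i=0$. It is memoryless, and only the marginal channel to each receiver matters. We write $\eta_i=\eta_{ii}\in(0,1)$ and take $h_{ii}=\sqrt{\eta_i}$, which a phase shift at the receiver ensures.

The messages $W_1,\dots,W_K$ are independent and uniform, with rates $R_1,\dots,R_K$ in nats. Sender $j$ maps $W_j$ to an arbitrary state of its $n$ input modes $A_j$. Averaged over $W_j$, this state has at most $P_j>0$ photons per mode. The senders share no entanglement with each other or with the receivers. Receiver $i$ applies an arbitrary measurement to its $n$ modes $B_i$. A rate tuple is achievable if all error probabilities can be made to vanish as $n\to\infty$. The sum capacity is denoted by $C_\Sigma$. We define

$$Q_i=\sum_{j\ne i}\eta_{ij}P_j,\qquad L_i=N_i+Q_i,\qquad g(x)=(x+1)\ln(x+1)-x\ln x. \tag{2}$$

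### B. Gaussian Channels and Entropy Inequalities

Capital letters such as $A_j$ and $B_i$ denote $n$-mode systems of finite mean energy. For a system $X$, let $S(X)$ be its von Neumann entropy and $p(X)$ its mean photon number per mode. Let $\tau_x$ be the $n$-mode product thermal state with $x$ photons per mode. The *entropy deficit* of $X$ is

$$\Delta(X)=n\,g(p(X))-S(X)=D\big(X\,\|\,\tau_{p(X)}\big)\ge0. \tag{3}$$

A state $\rho$ is determined by its normally ordered characteristic function $\chi(\xi)=\operatorname{tr}\rho\, e^{\xi\cdot a^\dagger}e^{-\bar\xi\cdot a}$, $\xi\in\mathbb C^n$. For $\tau_x$ this function is $e^{-x|\xi|^2}$. If the $X_k$ are independent and $\sum_k|c_k|^2=1$, we write $\sum_kc_kX_k$ for the output of beam splitters and phase shifts that combine them mode by mode. Its characteristic function is $\prod_k\chi_{X_k}(\bar c_k\xi)$. Thus (1) reads

$$\chi_{B_i}(\xi)=e^{-N_i|\xi|^2}\prod_{j=1}^K\chi_{A_j}(\bar h_{ij}\xi). \tag{4}$$

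Let $\Phi_{t,\nu}$ be the map $\chi(\xi)\mapsto\chi(\sqrt t\,\xi)e^{-\nu|\xi|^2}$. It is a quantum channel when $\nu\ge\max\{0,t-1\}$, and it sends $\tau_x$ to $\tau_{tx+\nu}$.

We use data processing for relative entropy, strong subadditivity, and the following two results.

*Fact 1 (minimum output entropy [13]):* For every channel $\Phi_{t,\nu}$ and every $n$-mode state $\sigma$ of finite energy, $S(\Phi_{t,\nu}(\sigma))\ge n\,g(\nu)$.

*Fact 2 (quantum entropy power inequality, linear form [14], [15]):* For independent $X,Y$ of finite energy and $t\in[0,1]$,

$$S\big(\sqrt t\,X+\sqrt{1-t}\,Y\big)\ge tS(X)+(1-t)S(Y). \tag{5}$$

By iteration, (5) extends to any number of inputs.

## III. Achievable Rates

The following rates result from treating interference as noise. The scheme is standard, and we include it for completeness.

*Proposition 1:* The capacity region contains the point

$$R_i^*=g(\eta_iP_i+L_i)-g(L_i),\qquad i=1,\dots,K. \tag{6}$$

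*Proof:* Fix $P_j'<P_j$ and define $L_i'$ accordingly. Sender $j$ uses coherent states whose amplitudes are drawn i.i.d. from $\mathcal{CN}(0,P_j')$. Averaged over the other codebooks, receiver $i$ sees its own amplitudes in thermal noise of $L_i'$ photons. Let it use the single-user measurement for that channel, which depends only on its own codebook.

The error probability is linear in the received state. By the random coding theorem for classical-quantum channels [16], its ensemble average vanishes when $R_i<g(\eta_iP_i'+L_i')-g(L_i')$. The energy constraints hold with probability tending to one, so good codebooks exist. Let $P_j'\to P_j$. ∎

## IV. Bosonic Interference Channel with a Potent Relay

We now prepare the converse. For a given code, $A_j$ denotes the input averaged over $W_j$. Fano's inequality and the Holevo bound give

$$nR_i\le S(B_i)-S(B_i|W_i)+o(n). \tag{7}$$

### A. Normalization of the Inputs

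*Lemma 1:* In bounding (7) for $n\ge K$, we may assume that $p(A_j)=P_j$ for all $j$, and that the mean vectors $\langle a_j\rangle\in\mathbb C^n$ are mutually orthogonal.

*Proof:* Displacing all codewords of one sender by a fixed vector displaces each $B_i$ by a fixed vector, which changes no entropy. First displace $A_j$ to have zero mean. This does not increase its energy. Then displace its $j$th mode until $p(A_j)=P_j$. ∎

We assume this normalization from now on. Call a system $X$ *linear with gains* $c_j$ if

$$\chi_X(\xi)=e^{-\nu|\xi|^2}\prod_j\chi_{A_j}(\bar c_j\xi)$$

for some $\nu$. Since the means are orthogonal,

$$p(X)=\nu+\sum_j|c_j|^2P_j. \tag{8}$$

The state of a linear system is therefore determined by its gains and its photon number.

### B. The Potent Relay

Suppose a receiver observes a signal $X$ mixed with a disturbance $F$. Suppose also that $F$ is one output of a beam splitter fed by a less noisy disturbance $V$ and a thermal system $E$:

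$$B=\sqrt\eta\,X+\sqrt{1-\eta}\,F,\qquad F=\sqrt\kappa\,V+\sqrt{1-\kappa}\,E. \tag{9}$$

The potent relay collects the other output,

$$U=\sqrt{1-\kappa}\,V-\sqrt\kappa\,E, \tag{10}$$

and delivers it to the receiver without noise. A beam splitter acting on $B$ and $U$ then produces

$$G=\frac{\sqrt{1-\kappa}\,B-\sqrt{(1-\eta)\kappa}\,U}{\sqrt{1-\kappa\eta}}=\sqrt\gamma\,X+\sqrt{1-\gamma}\,E,\qquad \gamma=\frac{(1-\kappa)\eta}{1-\kappa\eta}. \tag{11}$$

The relay is useful because $G$ does not contain $V$. It is smart when $V$ and $E$ have equal photon numbers, because a thermal $V$ then makes $U$ independent of $F$. The next lemma turns these two properties into an inequality for arbitrary states. It is the quantum counterpart of the genie arguments in [5], [9].

*Lemma 2:* Let $\eta,\kappa\in(0,1)$. Let $X,V,E$ be independent, where $X$ and $V$ have orthogonal mean vectors, $p(V)=M>0$, and $E$ is in the state $\tau_M$. Then

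$$\Delta(B)-\Delta(F)\ge\Delta(G)-\Delta(V). \tag{12}$$

For the proof of *Lemma 2*, see Appendix A.

## V. Sum Capacity in Weak Interference

In this section, all $N_i$ are positive. For parameters $\kappa_1,\dots,\kappa_K\in(0,1)$, define

$$\gamma_j=\frac{(1-\kappa_j)\eta_j}{1-\kappa_j\eta_j},\qquad T_j=\gamma_jP_j+L_j,\qquad \mu_{ij}=\min\left\{\frac{L_i}{T_j},\frac{L_i+1}{T_j+1}\right\}, \tag{13}$$

$$\omega_{ij}=\frac{\eta_{ij}}{(1-\eta_i)\,\kappa_i\,\gamma_j\,\mu_{ij}},\qquad i\ne j. \tag{14}$$

*Theorem 1:* Let $\lambda_1,\dots,\lambda_K\ge0$. Suppose that for some choice of the $\kappa_i$,

$$\sum_{j\ne i}\omega_{ij}\le1\quad\text{for all } i, \tag{15}$$

$$\sum_{i\ne j}\lambda_i\omega_{ij}\le\lambda_j\quad\text{for all } j. \tag{16}$$

Then the maximum of $\sum_i\lambda_iR_i$ over the capacity region is $\sum_i\lambda_iR_i^*$. In particular, if every row and column of $(\omega_{ij})$ sums to at most one, then

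$$C_\Sigma=\sum_{i=1}^K\big[g(\eta_iP_i+L_i)-g(L_i)\big]. \tag{17}$$

*Proof:* **Converse:** Let $G_j=\Phi_{\gamma_j,L_j}(A_j)$, so that $p(G_j)=T_j$. We first assemble the interference at receiver $i$ from these systems.

*Lemma 3:* Under (15), there is a linear system $V_i$ with gain $h_{ij}/\sqrt{(1-\eta_i)\kappa_i}$ on $A_j$ for $j\neq i$ and gain zero on $A_i$, such that $p(V_i)=L_i$ and

$$\Delta(V_i)\le\sum_{j\ne i}\omega_{ij}\,\Delta(G_j). \tag{18}$$

For the proof of *Lemma 3*, see Appendix B.

Fix $i$. Take three independent systems: $X_i=\Phi_{1,L_i}(A_i)$, the system $V_i$, and $E_i$ in the state $\tau_{L_i}$. Set

$$F_i=\sqrt{\kappa_i}\,V_i+\sqrt{1-\kappa_i}\,E_i.$$

Then $F_i$ has gains $h_{ij}/\sqrt{1-\eta_i}$ for $j\ne i$, and photon number $L_i$. By (8), its noise parameter is $L_i-Q_i/(1-\eta_i)$.

The system $\sqrt{\eta_i}X_i+\sqrt{1-\eta_i}F_i$ therefore has gains $h_{ij}$ and noise parameter

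$$\eta_iL_i+(1-\eta_i)L_i-Q_i=N_i.$$

Its characteristic function is (4), whatever the state of $A_i$. We may thus write

$$B_i=\sqrt{\eta_i}\,X_i+\sqrt{1-\eta_i}\,F_i, \tag{19}$$

both on average and conditioned on $W_i$. The state of $F_i$ does not depend on $W_i$.

Let $\sigma_w$ be the codeword for $W_i=w$. Applying Fact 2 and then Fact 1,

$$\begin{aligned}S(B_i|W_i=w)&\ge\eta_iS\big(\Phi_{1,L_i}(\sigma_w)\big)+(1-\eta_i)S(F_i)\\&\ge\eta_i\,n g(L_i)+(1-\eta_i)\big[n g(L_i)-\Delta(F_i)\big]\\&\ge n g(L_i)-\Delta(F_i).\end{aligned} \tag{20}$$

Since $p(B_i)=\eta_iP_i+L_i$, inequalities (7) and (20) give

$$nR_i\le nR_i^*-\Delta(B_i)+\Delta(F_i)+o(n). \tag{21}$$

We now apply *Lemma 2* to $X_i,V_i,E_i$ with $(\eta,\kappa,M)=(\eta_i,\kappa_i,L_i)$. The mean vector of $V_i$ lies in the span of the $\langle a_j\rangle$, $j\ne i$, so it is orthogonal to that of $X_i$. The system in (11) is $\sqrt{\gamma_i}X_i+\sqrt{1-\gamma_i}E_i$, which has the state of $G_i$. Hence (12), (18) and (21) yield

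$$nR_i\le nR_i^*-\Delta(G_i)+\sum_{j\ne i}\omega_{ij}\,\Delta(G_j)+o(n). \tag{23}$$

Multiply (23) by $\lambda_i$ and sum over $i$. The coefficient of $\Delta(G_j)$ is $\sum_{i\ne j}\lambda_i\omega_{ij}-\lambda_j$, which is at most zero by (16). Since $\Delta(G_j)\ge0$, we obtain $\sum_i\lambda_iR_i\le\sum_i\lambda_iR_i^*$.

**Achievability:** This is *Proposition 1*. ∎

*Remark 1:* The term $\eta_iL_i$ of thermal noise is attached to the signal in (19) so that, for a coherent codeword and thermal interference, both inputs of the beam splitter are thermal with $L_i$ photons, up to a displacement. Facts 1 and 2 are then tight together. The use of separate row and column conditions parallels the classical $K$-user result in [8].

The conditions of *Theorem 1* always hold when the crosstalk is small enough.

*Proposition 2:* Fix $K$ and all $\eta_i\in(0,1)$, $P_i>0$ and $N_i>0$. There is an $\epsilon>0$ such that (17) holds whenever $\eta_{ij}\le\epsilon$ for all $i\ne j$, for any phases of the $h_{ij}$.

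*Proof:* Take $\kappa_i=1/2$. We have $L_i\ge N_i$ and $T_j\le N_j+\sum_kP_k$. So $\mu_{ij}$ is bounded away from zero uniformly in the cross couplings, and $\omega_{ij}=O(\epsilon)$. ∎

For the symmetric channel, the conditions have a closed form.

*Proposition 3:* Let $\eta_i=\eta$, $P_i=P$, $N_i=N$, and $\eta_{ij}=\zeta/(K-1)$ for $i\ne j$, with $\zeta>0$. If

$$\eta+\zeta+2(1-\eta)\sqrt{\frac\zeta\eta}\;\le\;\frac{N}{N+\zeta P}, \tag{24}$$

then $C_\Sigma=K\big[g(\eta P+\zeta P+N)-g(\zeta P+N)\big]$.

*Proof:* Let $L=N+\zeta P$ and $u=\sqrt{\zeta/\eta}$. Condition (24) forces $u<1/2$, so we may take $\kappa_i=1-u$. Then

$$\frac1\gamma=1+\frac{1-\eta}{u\eta},\qquad \mu_{ij}=\frac{L}{\gamma P+L}.$$

Every row and column of $(\omega_{ij})$ sums to

$$\frac{\zeta P/L+\zeta/\gamma}{(1-\eta)(1-u)}=\frac{1-N/L+\zeta+(1-\eta)u}{(1-\eta)(1-u)}.$$

This is at most one exactly when (24) holds. ∎

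*Remark 2:* Suppose the senders are restricted to mixtures of coherent states. Replacing $(\eta,\zeta,P)$ by $(\theta\eta,\theta\zeta,P/\theta)$ and rescaling the amplitudes leaves the received states and the rates (6) unchanged. Taking $\theta$ small in (24) shows that, under this restriction, it is enough to have

$$2\sqrt{\zeta/\eta}\,\big(1+\zeta P/N\big)<1. \tag{25}$$

For $K=2$, this is the classical noisy interference condition of [5]–[7] with a strict inequality. Here it holds for arbitrary collective measurements.

*Remark 3:* Some restriction on $\zeta/\eta$ is necessary. Let $K=2$ and alternate between the powers $(P+x,P-x)$ and $(P-x,P+x)$. The resulting sum rate is even in $x$, and its second derivative at $x=0$ is

$$2\big[(\eta-\zeta)^2g''(\eta P+L)-\zeta^2g''(L)\big].$$

Since $g''$ is negative and increasing, this is positive when $\zeta/\eta\ge1/2$, and (17) then fails. For small $\eta$ and small $P/N$, condition (24) allows $\zeta/\eta$ to approach $1/4$.

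## VI. Low Thermal Noise and the Pure-Loss Channel

*Theorem 1* requires the thermal noise to be comparable with the interference. To go below this level, we use a stronger inequality. Let $\mathcal N(X)=g^{-1}(S(X)/n)$.

*Fact 3 (entropy photon-number inequality [12]):* For independent $n$-mode systems $X,Y$ of finite energy and $t\in[0,1]$,

$$\mathcal N\big(\sqrt t\,X+\sqrt{1-t}\,Y\big)\ge t\,\mathcal N(X)+(1-t)\,\mathcal N(Y). \tag{26}$$

*Theorem 2:* Fix $K$ and all $\eta_i\in(0,1)$ and $P_i>0$. There are constants $\epsilon_0,c,C>0$, depending only on these, with the following property. Let $\eta_{ij}\le\epsilon\le\epsilon_0$ for $i\ne j$, and let $N_1=\dots=N_K=N\in[0,1]$. Then

$$\sum_iR_i^*\le C_\Sigma\le\sum_iR_i^*+C\epsilon^{3/2}\ln(1/\epsilon). \tag{27}$$

Moreover, $C_\Sigma=\sum_iR_i^*$ whenever $N\ge c\,\epsilon^{3/2}$.

*Proof:* **Converse:** Let $P_\Sigma=\sum_jP_j$, $\eta_{\min}=\min_j\eta_j$ and $c=4P_\Sigma\sqrt{K/\eta_{\min}}$. We compare the channel with one whose noise is $\tilde N=\max\{N,c\,\epsilon^{3/2}\}$. Define

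$$\tilde L_i=\tilde N+Q_i,\qquad M_i=\frac{\tilde L_i}{1-\eta_i},\qquad \kappa_i=1-\frac{\tilde N}{2\tilde L_i}. \tag{28}$$

Define $\gamma_i$ from $\kappa_i$ as in (13). In this section, let $G_j=\Phi_{\gamma_j,(1-\gamma_j)M_j}(A_j)$.

*Lemma 4:* For small enough $\epsilon_0$, there is a linear system $V_i$ with the same gains as in *Lemma 3*, such that $p(V_i)=M_i$ and

$$\Delta(V_i)\le\frac1K\sum_{j\ne i}\Delta(G_j). \tag{29}$$

*Lemma 5:* For every system $X$ and every $\theta\ge0$,

$$S(X)\le S\big(\Phi_{1,\theta}(X)\big)\le S(X)+2n\,g\big(\theta(p(X)+1)\big). \tag{30}$$

For the proofs, see Appendices C and D.

By (1), we have $B_i=\sqrt{\eta_i}A_i+\sqrt{1-\eta_i}F_i$. Here $F_i$ is the linear system with gains $h_{ij}/\sqrt{1-\eta_i}$ for $j\ne i$ and photon number $L_i/(1-\eta_i)\le M_i$. With $E_i$ in the state $\tau_{M_i}$, put

$$\tilde F_i=\sqrt{\kappa_i}\,V_i+\sqrt{1-\kappa_i}\,E_i,\qquad \tilde B_i=\sqrt{\eta_i}\,A_i+\sqrt{1-\eta_i}\,\tilde F_i.$$

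Comparing gains and photon numbers shows that

$$\tilde F_i=\Phi_{1,\theta_i}(F_i),\qquad \tilde B_i=\Phi_{1,\tilde N-N}(B_i),\qquad \theta_i=\frac{\tilde N-N}{1-\eta_i}.$$

Let $\delta_i=2g(\theta_i(M_i+1))$. By *Lemma 5*,

$$S(B_i)\le n g(\eta_iP_i+\tilde L_i)-\Delta(\tilde B_i),\qquad n g(M_i)-S(F_i)\le\Delta(\tilde F_i)+n\delta_i. \tag{31}$$

Next, Fact 3 gives $S(B_i|W_i=w)\ge n g\big((1-\eta_i)\mathcal N(F_i)\big)$ for every $w$. The function $g(x)-g((1-\eta_i)x)$ is nondecreasing, because $xg'(x)=x\ln(1+1/x)$ is increasing. Since $\mathcal N(F_i)\le M_i$,

$$S(B_i|W_i)\ge n g(\tilde L_i)-\big[n g(M_i)-S(F_i)\big]\ge n g(\tilde L_i)-\Delta(\tilde F_i)-n\delta_i. \tag{32}$$

Concavity of $g$ gives $g(\eta_iP_i+\tilde L_i)-g(\tilde L_i)\le R_i^*$. We combine (7), (31) and (32), and then apply *Lemma 2* to $A_i,V_i,E_i$:

$$\begin{aligned}nR_i&\le nR_i^*-\Delta(\tilde B_i)+\Delta(\tilde F_i)+n\delta_i+o(n)\\&\le nR_i^*-\Delta(G_i)+\Delta(V_i)+n\delta_i+o(n).\end{aligned} \tag{33}$$

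Summing over $i$ and using (29), we obtain $C_\Sigma\le\sum_i(R_i^*+\delta_i)$.

If $N\ge c\,\epsilon^{3/2}$, then $\theta_i=0$ and $\delta_i=0$. Otherwise $\theta_i=O(\epsilon^{3/2})$ and $M_i=O(1)$, so $\delta_i=O(\epsilon^{3/2}\ln(1/\epsilon))$.

**Achievability:** This is again *Proposition 1*. ∎

*Remark 4:* Expanding (6) at $N=0$ gives the sum capacity of the pure-loss channel as

$$C_\Sigma=\sum_i\left[g(\eta_iP_i)-Q_i\ln\frac{e}{Q_i}+Q_i\ln\Big(1+\frac1{\eta_iP_i}\Big)\right]+O\big(\epsilon^{3/2}\ln(1/\epsilon)\big). \tag{34}$$

This identifies the cost of crosstalk at both the order $\epsilon\ln(1/\epsilon)$ and the order $\epsilon$. No encoding or receiver can reduce either term.

*Remark 5:* We do not prove that the error term in (34) vanishes. Our converse builds $V_i$ from the noisy systems $G_j$, so it needs some thermal noise at receiver $i$.

## VII. Numerical Results

We evaluate the closed forms for the symmetric channel. Table I lists the largest signal-to-noise ratio $\eta P/N$ allowed by (24), rounded down. The entries do not depend on $N$, so they apply equally far below one photon per mode.

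**Table I.** Largest $\eta P/N$ for which *Proposition 3* applies.

| | $\zeta/\eta=10^{-1}$ | $\zeta/\eta=10^{-2}$ | $\zeta/\eta=10^{-3}$ |
|---|---|---|---|
| $\eta=0.01$ | 5.6 | 380 | 12769 |
| $\eta=0.1$ | 4.7 | 255 | 5368 |
| $\eta=0.5$ | 1.5 | 65 | 879 |

Table II takes $\eta=0.1$, $\zeta=0.001$ and $\eta P=100N$, so that the interference and the thermal noise are equally strong. It compares $C_\Sigma/K$ with the rate $\ln(1+\eta P/(1+L))$ of heterodyne detection and with the capacity of an isolated link. The heterodyne rate is well below capacity at low photon numbers, so the classical theorems cannot give the quantum limit there.

**Table II.** Rates in nats per user and channel use.

| $N$ | Heterodyne | $C_\Sigma/K$ | Isolated link |
|---|---|---|---|
| 0.001 | 0.095 | 0.325 | 0.330 |
| 0.01 | 0.683 | 1.302 | 1.337 |
| 0.1 | 2.234 | 2.829 | 3.025 |
| 1 | 3.536 | 3.720 | 4.234 |

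## VIII. Conclusion

We have determined the sum capacity of the $K$-user bosonic interference channel with thermal noise and weak crosstalk, over all quantum encodings and measurements. Coherent states with single-user joint detection are optimal. The converse rests on a potent relay that forwards the spare output of a beam splitter. Together with the entropy photon-number inequality, the same relay gives the leading cost of crosstalk on the pure-loss channel. The exact pure-loss sum capacity and the full capacity region remain open.

## Appendix A
## Proof of Lemma 2

*Proof:* All systems have finite energy, so all entropies below are finite. Let $x=p(X)$. Since the mean vectors of $X$ and $V$ are orthogonal and $E$ has zero mean,

$$p(F)=p(U)=M,\qquad p(B)=\eta x+(1-\eta)M,\qquad p(G)=\gamma x+(1-\gamma)M.$$

The beam splitter in (11), followed by discarding its second output, is a channel from $(B,U)$ to $G$. It maps $\tau_{p(B)}\otimes\tau_M$ to the thermal state with photon number

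$$\frac{(1-\kappa)\,p(B)+(1-\eta)\kappa M}{1-\kappa\eta}=p(G).$$

By data processing,

$$\Delta(G)\le D\big(BU\,\|\,\tau_{p(B)}\otimes\tau_M\big)=n g(p(B))+n g(M)-S(BU). \tag{35}$$

The system $X$ is independent of $(F,U)$, so $B$ is obtained from $F$ by a channel that does not act on $U$. Strong subadditivity gives $S(U|B)\ge S(U|F)$. The pair $(F,U)$ is a unitary image of $(V,E)$, so $S(FU)=S(V)+n g(M)$. Therefore

$$S(BU)\ge S(B)+S(V)+n g(M)-S(F). \tag{36}$$

Substituting (36) into (35), and using $p(V)=p(F)$,

$$\Delta(G)\le\Delta(B)+S(F)-S(V)=\Delta(B)-\Delta(F)+\Delta(V).\qquad ∎$$

## Appendix B
## Proof of Lemma 3

*Proof:* Fix $i$. For $j\ne i$, let $\nu_{ij}=L_i-\mu_{ij}T_j$. The two terms in the minimum defining $\mu_{ij}$ give $\nu_{ij}\ge0$ and $\nu_{ij}\ge\mu_{ij}-1$. Hence $\Phi_{\mu_{ij},\nu_{ij}}$ is a channel, and it maps $\tau_{T_j}$ to $\tau_{L_i}$.

Let $H_j=\Phi_{\mu_{ij},\nu_{ij}}(G_j)$. Then $p(H_j)=L_i$, and data processing gives $\Delta(H_j)\le\Delta(G_j)$.

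Take the $H_j$ independent, and let $E'$ be a further independent system in the state $\tau_{L_i}$. Write $h_{ij}=\sqrt{\eta_{ij}}\,e^{\mathrm i\phi_{ij}}$. By (15), we may define

$$V_i=\sum_{j\ne i}\sqrt{\omega_{ij}}\,e^{\mathrm i\phi_{ij}}H_j+\Big(1-\sum_{j\ne i}\omega_{ij}\Big)^{1/2}E'.$$

By (14), its gain on $A_j$ is

$$\sqrt{\omega_{ij}\mu_{ij}\gamma_j}\;e^{\mathrm i\phi_{ij}}=\frac{h_{ij}}{\sqrt{(1-\eta_i)\kappa_i}}.$$

All inputs have photon number $L_i$ and orthogonal means, so $p(V_i)=L_i$. Fact 2 and $\Delta(E')=0$ now give

$$\Delta(V_i)\le\sum_{j\ne i}\omega_{ij}\Delta(H_j)\le\sum_{j\ne i}\omega_{ij}\Delta(G_j).\qquad ∎$$

## Appendix C
## Proof of Lemma 4

*Proof:* Constants in $O(\cdot)$ depend only on $K$, the $\eta_i$ and the $P_i$. Let

$$\tilde T_j=p(G_j)=\gamma_jP_j+(1-\gamma_j)M_j,\qquad t_{ij}=\frac{\eta_{ij}}{(1-\eta_i)\kappa_i\gamma_j}.$$

Since $Q_j\le\epsilon P_\Sigma$ and $\tilde N\ge c\,\epsilon^{3/2}$,

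$$\frac{\tilde L_j}{\tilde N}\le1+\frac{P_\Sigma}{c\sqrt\epsilon}. \tag{37}$$

We have $\kappa_i\ge1/2$ and $\gamma_j\ge(1-\kappa_j)\eta_j=\eta_j\tilde N/(2\tilde L_j)$. Thus $t_{ij}=O(\sqrt\epsilon)$, and $\sum_{j\ne i}t_{ij}<1$ for small $\epsilon_0$.

We next show that

$$\sum_{j\ne i}t_{ij}\tilde T_j\le M_i. \tag{38}$$

From (13) and (28),

$$\frac{(1-\gamma_j)M_j}{\gamma_j}=\frac{2\tilde L_j^2}{\eta_j\tilde N},\qquad (1-\eta_i)\kappa_iM_i=Q_i+\frac{\tilde N}2.$$

So (38) is equivalent to

$$4\sum_{j\ne i}\frac{\eta_{ij}}{\eta_j}\Big(\frac{\tilde L_j}{\tilde N}\Big)^2\le1.$$

By (37), the left side is at most $(4K/\eta_{\min})(\sqrt\epsilon+P_\Sigma/c)^2$. With our choice of $c$, this is at most one when $\epsilon_0\le\eta_{\min}/(16K)$.

Take the $G_j$ independent and define

$$V_i=\sum_{j\ne i}\sqrt{t_{ij}}\,e^{\mathrm i\phi_{ij}}G_j+\Big(1-\sum_{j\ne i}t_{ij}\Big)^{1/2}E'.$$

Here $E'$ is an independent thermal system whose photon number is chosen to make $p(V_i)=M_i$, which (38) permits. The gains of $V_i$ are as required. Iterating Fact 3 gives

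$$\mathcal N(V_i)\ge M_i-y,\qquad y=\sum_{j\ne i}t_{ij}\big(\tilde T_j-\mathcal N(G_j)\big)\in[0,M_i].$$

Since $g$ is concave and $g(0)=0$, we have $g(M_i-y)\ge(1-y/M_i)\,g(M_i)$. Hence

$$\Delta(V_i)\le n\,y\,\frac{g(M_i)}{M_i}.$$

Concavity and $g'(x)\ge1/(x+1)$ also give

$$\Delta(G_j)\ge n\,\frac{\tilde T_j-\mathcal N(G_j)}{\tilde T_j+1}.$$

Therefore

$$\Delta(V_i)\le\sum_{j\ne i}t_{ij}\,(\tilde T_j+1)\,\frac{g(M_i)}{M_i}\,\Delta(G_j). \tag{39}$$

Finally, $\tilde T_j=O(1)$. Since $M_i\ge c\,\epsilon^{3/2}$, we also have $g(M_i)/M_i\le1+\ln(1+1/M_i)=O(\ln(1/\epsilon))$. The coefficients in (39) are thus $O(\sqrt\epsilon\,\ln(1/\epsilon))$, and they are at most $1/K$ for small $\epsilon_0$. ∎

## Appendix D
## Proof of Lemma 5

*Proof:* The channel $\Phi_{1,\theta}$ is a mixture of displacements, so the first inequality follows from concavity of entropy.

For the second, write

$$\Phi_{1,\theta}=\Phi_{1+\theta,\theta}\circ\Phi_{1/(1+\theta),0},$$

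a pure-loss channel followed by a quantum-limited amplifier. Each factor is an isometry followed by discarding $n$ modes. By the Araki–Lieb inequality, each raises the entropy by at most the entropy of the discarded system.

With $x=p(X)$, the two discarded systems have photon numbers

$$\frac{\theta x}{1+\theta}\qquad\text{and}\qquad\theta\Big(\frac{x}{1+\theta}+1\Big).$$

Both are at most $\theta(x+1)$, so each discarded system has entropy at most $n\,g(\theta(x+1))$. ∎
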